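\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{\bf Sub-Weibull Concentration from a Single Truncation:\\ A Short Proof for All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted sum of independent, centered sub-Weibull variables has a tail that is part Gaussian and part Weibull. Kuchibhotla and Chakrabortty expressed this as a bound on the Generalized Bernstein-Orlicz norm of the sum, and derived it from Lata{\l}a's moment inequality. We give a half-page proof that treats all orders $\alpha>0$ together. The summands are truncated at one level, which depends on the confidence. Markov's inequality controls the sum of the small terms and the $\ell_\alpha$ size of the large ones, and H\"older's inequality then restores the weights. The resulting constants are smaller than the original ones for every $\alpha$. A second choice of the level gives the companion bounds in terms of the variance, including the maximal inequality used in the statistical applications.
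\end{abstract}

\section{Introduction and Motivation}\label{sec:intro}

Many error bounds in high dimensional statistics reduce to controlling a large number of averages at once. The summands are often products or powers of the observations, and these need not have a moment generating function even when the data are Gaussian. They do typically have tails of the form $\exp(-cx^\alpha)$ for some $\alpha>0$, in which case they are called \emph{sub-Weibull}.

\citet{KC} developed a toolkit for such variables and applied it to covariance estimation and the Lasso. Their main inequality, Theorem 3.1 of that paper, concerns a sum $S$ of independent centered terms with $\psi_\alpha$ norms $b_1,\ldots,b_n$. In tail form it says that, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:intro}
|S|\;\le\; c_1(\alpha)\norm{b}_2\sqrt t+c_2(\alpha)\norm{b}_\beta\, t^{1/\alpha},
\qquad
\beta:=\begin{cases}\infty,&\alpha\le1,\\ \alpha/(\alpha-1),&\alpha>1,\end{cases}
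\end{equation}
with explicit constants. Their Theorems 3.2--3.4 put the variance in the Gaussian term, at the price of a logarithm in the other term. The proofs of \eqref{eq:intro} known to us are of two kinds.
\begin{itemize}
\item[--] \emph{Proofs through moments.} The original proof symmetrizes, compares the summands with exact Weibull variables, and invokes the moment theorem of \citet{Latala}. That theorem is evaluated separately for log-concave and log-convex tails, the settings of \citet{GK} and \citet{HMO}. The second case also needs an interpolation step from \citet{Bogucki}. The refinements of \citet{ZW} and \citet{BK} rest on the same moment estimates.
\item[--] \emph{Direct proofs for part of the range.} For $\alpha\ge1$ one can estimate the moment generating function, distinguishing small and large arguments; see \citet{SL} for a self-contained treatment, which also separates $\alpha\le2$ from $\alpha\ge2$. For $\alpha<1$ one can truncate so high that, by a union bound, no summand is likely to be affected, and then optimize separately in the Gaussian and Weibull regimes. This is the method of \citet{Nagaev}, \citet{FGL} and, for identically distributed terms, \citet{BMP}.
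\end{itemize}
Thus one either imports a general moment theorem, or joins two different arguments, each with its own cases.

\subsection{Our Contributions}

\paragraph{One Argument for All Orders.}
We truncate at a level proportional to $\norm{b}_2/\sqrt t$. This level \emph{decreases} with $t$, and it is low enough for the small terms to contribute only the Gaussian part of \eqref{eq:intro}, whatever $t$ is. Many summands may exceed it, and we do not try to exclude this. Instead, we show that the $\alpha$-th powers of the normalized large terms add up to at most $4t$ with high probability. By H\"older's inequality, the large terms then contribute at most $\norm{b}_\beta(4t)^{1/\alpha}$, which is the Weibull part.

The proof uses no symmetrization, no comparison of distributions and no earlier concentration or moment inequality for sums. It has no cases in $t$, and the position of $\alpha$ relative to $1$ matters only for the value of the dual exponent $\beta$. It yields the theorem of Kuchibhotla and Chakrabortty in full, constants included (Theorem~\ref{thm:main} and Corollary~\ref{cor:KC}).

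\paragraph{The Variance Bounds from the Same Lemma.}
Following \citet{Adamczak}, the original proofs of the variance bounds combine Bernstein's inequality, the Hoffmann-J{\o}rgensen inequality and Talagrand's Orlicz norm inequality \citep[Theorem 6.21]{LT}. Here they follow from the lemma that proves \eqref{eq:intro}, by changing the truncation level (Theorems~\ref{thm:var} and~\ref{thm:max}).

\paragraph{Ideas Taken from Earlier Work.}
The closest precedent for our treatment of the large terms is \citet{AB}. For $\alpha\le1$, they truncate at a level of order $(\log n)^{1/\alpha}$ and bound an exponential moment of the $\alpha$-th power of the remainder. Levels that depend on the deviation are classical \citep{Nagaev}, and mixed moments of the type $\E[X^2\exp(|X|^\alpha)]$ are used by \citet{FGL}. To avoid recentering, we dominate the exponential of a truncated variable by a quadratic in the original variable, as in \citet{Catoni}. What we add is the combination of the low level $\norm{b}_2/\sqrt t$ with the $\ell_\alpha$--$\ell_\beta$ pairing. This handles arbitrary weights and all orders together, with no logarithmic loss.

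\subsection{Organization}
Section~\ref{sec:def} recalls the two Orlicz norms involved. Section~\ref{sec:sums} states the bounds for sums and compares them with the original ones, and Section~\ref{sec:conc} concludes. Complete proofs are in Appendices~\ref{app:def} and~\ref{app:sums}. The main argument is Appendix~\ref{app:main}.

\section{Sub-Weibull Variables and the GBO Norm}\label{sec:def}

For a non-decreasing $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, write
\[
\norm{X}_g:=\inf\{\eta>0:\ \E\, g(|X|/\eta)\le1\}.
\]

\begin{defi}[Sub-Weibull Variables]
Let $\alpha>0$ and $\psi_\alpha(x):=\exp(x^\alpha)-1$. We call $X$ sub-Weibull of order $\alpha$ when $\norm{X}_{\psi_\alpha}<\infty$.
\end{defi}

By monotone convergence, $\E\exp(|X/c|^\alpha)\le2$ if $c=\norm{X}_{\psi_\alpha}\in(0,\infty)$, and $X=0$ almost surely if $\norm{X}_{\psi_\alpha}=0$. The next definition is due to \citet{KC}, and extends one of \citet{GL}.

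\begin{defi}[Generalized Bernstein-Orlicz Norm]
For $\alpha>0$ and $L\ge0$, let $\Psi_{\alpha,L}$ be the increasing bijection of $[0,\infty)$ with inverse
\[
\Psi_{\alpha,L}^{-1}(u)=\sqrt{\log(1+u)}+L\,(\log(1+u))^{1/\alpha}.
\]
The Generalized Bernstein-Orlicz (GBO) norm of $X$ is $\norm{X}_{\Psi_{\alpha,L}}$.
\end{defi}

A tail bound gives a GBO bound by one integration. This step is standard and appears in both papers just cited. The version we need is proved in Appendix~\ref{app:def}.

\begin{prop}[From Tails to Norms]\label{prop:convert}
Let $\alpha,A,B>0$, and suppose that $\P(|Z|>A\sqrt t+Bt^{1/\alpha})\le3e^{-t}$ for all $t>0$. If $\eta\ge2A$ and $\eta L\ge4^{1/\alpha}B$, then
\begin{equation}\label{eq:GBO}
\norm{Z}_{\Psi_{\alpha,L}}\le\eta
\qquad\mbox{and}\qquad
\P\left(|Z|\ge\eta\{\sqrt t+Lt^{1/\alpha}\}\right)\le2e^{-t}\quad\mbox{for all } t\ge0.
\end{equation}
\end{prop}

\section{Tail and Norm Bounds for Independent Sums}\label{sec:sums}

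Fix $\alpha>0$ and let $\beta$ be as in \eqref{eq:intro}. Except in Theorem~\ref{thm:max}, $X_1,\ldots,X_n$ are independent real random variables with mean zero and finite $\psi_\alpha$ norms. They need not have the same distribution. For $a\in\R^n$, set
\[
S:=\sum_{i=1}^na_iX_i,\qquad b_i:=|a_i|\norm{X_i}_{\psi_\alpha},\qquad \sigma^2:=\sum_{i=1}^na_i^2\,\E X_i^2 .
\]
We assume $b\ne0$, since otherwise $S=0$. The results of this section are proved in Appendix~\ref{app:sums}.

\begin{thm}[Weighted Sums, All Orders]\label{thm:main}
Let $m_\alpha:=\sqrt2\,(4/(e\alpha))^{1/\alpha}$. For every $t>0$, with probability at least $1-3e^{-t}$,
\begin{equation}\label{eq:main}
|S|\;\le\;2m_\alpha\norm{b}_2\sqrt t+\norm{b}_\beta(4t)^{1/\alpha}.
\end{equation}
Consequently, both bounds in \eqref{eq:GBO} hold for $Z=S$ whenever
\begin{equation}\label{eq:etaL}
\eta\ge4m_\alpha\norm{b}_2\qquad\mbox{and}\qquad \eta L\ge16^{1/\alpha}\norm{b}_\beta .
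\end{equation}
\end{thm}

The original statement corresponds to one admissible pair $(\eta,L)$.

\begin{cor}[Theorem 3.1 of \citealp{KC}]\label{cor:KC}
Define
\[
C(\alpha):=\max\{\sqrt2,2^{1/\alpha}\}\times
\begin{cases}\sqrt8\,e^3(2\pi)^{1/4}e^{1/24}(e^{2/e}/\alpha)^{1/\alpha},&\alpha<1,\\
4e+2(\log2)^{1/\alpha},&\alpha\ge1,\end{cases}
\]
and
\[
L_n(\alpha):=\frac{4^{1/\alpha}\norm{b}_\beta}{\sqrt2\norm{b}_2}\times
\begin{cases}1,&\alpha<1,\\ 4e/C(\alpha),&\alpha\ge1.\end{cases}
\]
Then $\norm{S}_{\Psi_{\alpha,L_n(\alpha)}}\le2eC(\alpha)\norm{b}_2$, and for all $t\ge0$,
\[
\P\left(|S|\ge2eC(\alpha)\norm{b}_2\{\sqrt t+L_n(\alpha)t^{1/\alpha}\}\right)\le2e^{-t}.
\]
\end{cor}

\begin{rem}[Size of the Constants]
The pair in Corollary~\ref{cor:KC} satisfies both conditions in \eqref{eq:etaL} with a factor of at least $\sqrt2e^2>10$ to spare. For $\alpha<1$, the coefficient of $\norm{b}_\infty t^{1/\alpha}$ in the corollary exceeds $(16/\alpha)^{1/\alpha}$, whereas \eqref{eq:etaL} allows $16^{1/\alpha}$. For light tails, bounds of a finer form than \eqref{eq:intro} are known; see \citet{BK} for $\alpha>1$ and \citet{SL} for $\alpha>2$. We do not reprove those refinements.
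\end{rem}

\paragraph{Bounds in Terms of the Variance.}
When $\sigma$ is much smaller than $\norm{b}_2$, the following form is preferable. Write $\alpha^*:=\min\{\alpha,1\}$ and $D_\alpha:=4^{1/\alpha}(1+4^{1/\alpha^*})$.

\begin{thm}[Variance in the Gaussian Term, All Orders]\label{thm:var}
Let $K\ge\norm{b}_\infty$. For every $t>0$, each of the following holds with probability at least $1-3e^{-t}$:
\begin{align}
|S|&\le2\sigma\sqrt t+Kt\,\{2\log(2+2n/t)\}^{1/\alpha}+K(4t)^{1/\alpha^*},\label{eq:var1}\\
|S|&\le2\sigma\sqrt t+D_\alpha K(\log(n+1))^{1/\alpha}\,t^{1/\alpha^*}.\label{eq:var2}
\end{align}
Moreover,
\begin{equation}\label{eq:var3}
\norm{S}_{\Psi_{\alpha^*,L}}\le4\sigma\qquad\mbox{for}\qquad L=4^{1/\alpha^*-1}D_\alpha\,\frac{K(\log(n+1))^{1/\alpha}}{\sigma}.
\end{equation}
\end{thm}

\begin{thm}[Maximum of Many Averages]\label{thm:max}
Let $X_1,\ldots,X_n$ be independent centered random vectors in $\R^q$. Assume that $\norm{X_i(j)}_{\psi_\alpha}\le K$ for all $i,j$, and that $n^{-1}\sum_{i}\E X_i(j)^2\le\Gamma$ for all $j$. For every $t\ge0$, with probability at least $1-3e^{-t}$,
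\[
\norm{\frac1n\sum_{i=1}^nX_i}_\infty\le2\sqrt{\frac{\Gamma(t+\log q)}{n}}+\frac{D_\alpha K(\log(2n))^{1/\alpha}(t+\log q)^{1/\alpha^*}}{n}.
\]
\end{thm}

\begin{rem}[Comparison with Existing Variance Bounds]
Inequality \eqref{eq:var3} contains Theorems 3.2 and 3.3 of \citet{KC}, which have $2e\sqrt6$ in place of $4$ and an unspecified function of $\alpha$ in $L$. Theorem~\ref{thm:max} is their Theorem 3.4, with $2$ in place of $7$ and an explicit second constant. It can therefore be substituted directly in their analyses of covariance matrices, restricted eigenvalues and the Lasso. The three-term shape of \eqref{eq:var1} appears in \citet[Section 4]{Chang} as a bound on the expected maximum, with $\log q$ in the role of $t$.
\end{rem}

\section{Conclusions}\label{sec:conc}

The two terms of \eqref{eq:intro} correspond to the two sides of a single truncation. The small summands are controlled by their variance, and the large ones by the sum of their normalized $\alpha$-th powers. The latter sum has an exponential moment by the definition of the $\psi_\alpha$ norm, even when $S$ has none. This is why light and heavy tails can be handled by the same proof. We have not optimized the numerical constants, and finding their best values is left open.

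\appendix

\section{Proof of the Result in Section~\ref{sec:def}}\label{app:def}

\begin{proof}[Proof of Proposition~\ref{prop:convert}]
For $u>0$ and $t=4\log(1+u)$, the conditions on $\eta$ and $L$ give $\eta\Psi_{\alpha,L}^{-1}(u)\ge A\sqrt t+Bt^{1/\alpha}$. Hence
\[
\E\,\Psi_{\alpha,L}(|Z|/\eta)=\int_0^\infty\P\left(|Z|>\eta\Psi_{\alpha,L}^{-1}(u)\right)du\le\int_0^\infty\frac{3\,du}{(1+u)^4}=1,
\]
which is the norm bound. The event in \eqref{eq:GBO} equals $\{1+\Psi_{\alpha,L}(|Z|/\eta)\ge e^t\}$, so the tail bound follows from Markov's inequality.
\end{proof}

\section{Proofs of the Results in Section~\ref{sec:sums}}\label{app:sums}

\subsection{The Main Argument}\label{app:main}

Indices with $b_i=0$ contribute nothing and are omitted from all sums and products. Put $W_i:=a_iX_i$ and $\xi_i:=|W_i|/b_i$, so that $\E W_i=0$ and $\E\exp(\xi_i^\alpha)\le2$. For a level $\tau>0$, let $I_i:=\ind{|W_i|>\tau}$ and
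\[
U:=\sum_iW_i(1-I_i),\qquad V:=\sum_i\xi_i^\alpha I_i,\qquad H(\tau):=\sum_i\E\left[e^{\xi_i^\alpha/2}I_i\right].
\]

\begin{lem}\label{lem:key}
Let $t,\tau>0$ satisfy $H(\tau)\le t$. Then, with probability at least $1-3e^{-t}$,
\[
|U|\le\sigma^2/\tau+\tau t\qquad\mbox{and}\qquad V\le4t.
\]
\end{lem}

\begin{proof}
For every real $x$,
\[
\exp\left(x\ind{|x|\le1}\right)\le1+x+x^2.
\]
Indeed, $e^x-1-x\le(e-2)x^2$ for $|x|\le1$ by the power series, and $x+x^2\ge0$ for $|x|>1$. Apply this with $x=\pm W_i/\tau$. Independence and $\E W_i=0$ give
\[
\E\, e^{\pm U/\tau}\le\prod_i\left(1+\E W_i^2/\tau^2\right)\le e^{\sigma^2/\tau^2}.
\]
Since $I_i\in\{0,1\}$, independence also gives
\[
\E\, e^{V/2}\le\prod_i\left(1+\E\left[e^{\xi_i^\alpha/2}I_i\right]\right)\le e^{H(\tau)}\le e^t.
\]
By Markov's inequality, each of the three events $\{\pm U/\tau>\sigma^2/\tau^2+t\}$ and $\{V/2>2t\}$ has probability at most $e^{-t}$.
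\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $y^2e^{-y^\alpha/2}$ on $[0,\infty)$ is largest at $y^\alpha=4/\alpha$, where it equals $m_\alpha^2/2$. Thus $\E[\xi_i^2e^{\xi_i^\alpha/2}]\le(m_\alpha^2/2)\,\E e^{\xi_i^\alpha}\le m_\alpha^2$. With $s:=m_\alpha\norm{b}_2$, this gives
\[
\sum_i\E\left[W_i^2e^{\xi_i^\alpha/2}\right]\le s^2.
\]
It follows that $\sigma^2\le s^2$ and, because $I_i\le W_i^2/\tau^2$, that $H(\tau)\le s^2/\tau^2$. So Lemma~\ref{lem:key} applies with $\tau=s/\sqrt t$. With probability at least $1-3e^{-t}$, we have $|U|\le2s\sqrt t$ and $V\le4t$. On this event,
\[
|S-U|\le\sum_ib_i\,\xi_iI_i\le\norm{b}_\beta V^{1/\alpha}\le\norm{b}_\beta(4t)^{1/\alpha}.
\]
The middle step is H\"older's inequality, where for $\alpha\le1$ we use $\sum_iz_i\le(\sum_iz_i^\alpha)^{1/\alpha}$ for $z_i\ge0$. This proves \eqref{eq:main}. The last assertion is Proposition~\ref{prop:convert} with $A=2s$ and $B=4^{1/\alpha}\norm{b}_\beta$.
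\end{proof}

\subsection{Recovering the Original Constants}

\begin{proof}[Proof of Corollary~\ref{cor:KC}]
We check \eqref{eq:etaL} for $\eta=2eC(\alpha)\norm{b}_2$ and $L=L_n(\alpha)$. Both branches of the definition satisfy $C(\alpha)\ge4e(2/\alpha)^{1/\alpha}$. Since $2>4/e$,
\[
\eta\ge8e^2(4/(e\alpha))^{1/\alpha}\norm{b}_2=\sqrt2e^2\cdot4m_\alpha\norm{b}_2 .
\]
Next, $\eta L=\sqrt2e\,\kappa\,4^{1/\alpha}\norm{b}_\beta$, where $\kappa=C(\alpha)$ for $\alpha<1$ and $\kappa=4e$ for $\alpha\ge1$. In either case $\kappa\ge e\,4^{1/\alpha}$; for $\alpha<1$ this uses $e^{2/e}>2$. Hence $\eta L\ge\sqrt2e^2\cdot16^{1/\alpha}\norm{b}_\beta$.
\end{proof}

\subsection{Proofs of the Variance Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Keep the notation of Appendix~\ref{app:main}, and take
\[
\tau:=\sigma/\sqrt t+K\rho,\qquad \rho:=\{2\log(2+2n/t)\}^{1/\alpha}>1 .
\]
If $I_i=1$, then $\xi_i>\tau/K\ge\rho$. Therefore
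\[
H(\tau)\le e^{-\rho^\alpha/2}\sum_i\E\, e^{\xi_i^\alpha}\le\frac{2n}{2+2n/t}\le t .
\]
By Lemma~\ref{lem:key}, with probability at least $1-3e^{-t}$ we have $|U|\le2\sigma\sqrt t+K\rho t$ and $V\le4t$. Since $\alpha^*\le1$, and $\xi_i^{\alpha^*}\le\xi_i^\alpha$ whenever $I_i=1$, on this event
\[
|S-U|\le K\sum_i\xi_iI_i\le K\Big(\sum_i\xi_i^{\alpha^*}I_i\Big)^{1/\alpha^*}\le KV^{1/\alpha^*}\le K(4t)^{1/\alpha^*}.
\]
This proves \eqref{eq:var1}.

The claim about \eqref{eq:var2} is trivial for $t<1$, because then $3e^{-t}>1$. For $t\ge1$ it follows from \eqref{eq:var1}, using $t\le t^{1/\alpha^*}$ and $1<\rho\le\{4\log(n+1)\}^{1/\alpha}$. Finally, \eqref{eq:var3} follows from \eqref{eq:var2} and Proposition~\ref{prop:convert}, applied with $\alpha^*$ in place of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We may assume $t>0$ and ignore coordinates in which every summand vanishes almost surely. Apply \eqref{eq:var2} to each remaining coordinate, with $a_i=1$, $\sigma^2\le n\Gamma$ and $t+\log q$ in place of $t$. Each bound fails with probability at most $3e^{-t}/q$. Take a union bound, divide by $n$, and use $n+1\le2n$.
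\end{proof}

\end{document}
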